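\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ve}{\varepsilon}
\newcommand{\col}{\: : \:}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}

\title{On the covering density of uniformly convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Coxeter, Few and Rogers, the density of a covering of
$\R^n$ by equal balls must tend to infinity with $n$. We find, up to a
logarithmic factor, how much uniform convexity a norm needs for the same
to be true of its unit ball. If the norm is $2$-uniformly convex with
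constant $\kappa$, then every covering by translates of the unit ball has
density at least $\frac1{10}n^{\kappa/1000}$, and this exponent is optimal
up to an absolute factor. On the other hand, in all large dimensions there
are norms with modulus of convexity $\gg\eta^2/\log^4(4/\eta)$ whose unit
balls have lattice covering density below $1.01$. The lower bound comes from
a curvature criterion for general convex bodies, which also applies to all
bodies of constant width and to uniformly rounded bodies. Its proof combines
the minimax theorem with a counting argument, while the constructions use
random lattices and the reverse Minkowski theorem.
\end{abstract}

\maketitle

\section{Introduction}

Given a convex body $K\subset\R^n$, we write $\theta(K)$ for the infimum of
the densities of all coverings of $\R^n$ by translates of $K$, and
$\theta_L(K)$ for the infimum over lattice coverings. Both numbers are affine
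invariants, and $1\leq\theta(K)\leq\theta_L(K)$. When $K$ is a simplex,
$(n!\,\theta_L(K))^{1/n}$ is the optimal lower bound for the normalized
Frobenius number of $n+1$ integers (Aliev and Gruber \cite{AG}).

Upper bounds are known for arbitrary $K$. Rogers \cite{R57} proved
$\theta(K)\ll n\log n$. In his study of Frobenius numbers, Str\"ombergsson
\cite[Sec.\ 4]{St} showed that any convex body of volume $1.757^n$ gives a
covering with respect to most lattices of covolume one. Ordentlich, Regev and
Weiss \cite{ORW} lowered this volume to $O(n^2)$. After further work of Li and
Liu \cite{LL}, the bound $\theta_L(K)\ll n\log n$ was obtained in \cite{O1}.

Lower bounds must depend on the shape of $K$, since a cube tiles space.
Coxeter, Few and Rogers \cite{CFR} proved in 1959 that $\theta(K)\gg n$ for
the Euclidean ball, and Wang and Xue \cite{WX} have recently done the same for
the simplex. Special bodies with $\theta_L(K)\gg n\log n$ and with
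$\theta(K)\gg n\log n$ were constructed in \cite{LL} and \cite{O2},
respectively. For general classes of bodies the known results are much weaker.
Schmidt \cite{Sch} showed that $\theta(K)>1$ for smooth $K$, and an inequality
of Prosanov \cite{Pr} gives bounds of the form $1+e^{-O(n)}$ for bodies which
pack badly.

Our aim is to understand which kind of roundness is responsible for the growth
of the covering density. We denote by $\|\cdot\|$ the Euclidean norm, by $\B$
its closed unit ball, and by $\|z\|_K=\inf\{r>0\col z\in rK\}$ the gauge of a
body $K$ having the origin in its interior. For $0<\kappa\leq1$, we say that
an origin-symmetric body $K$ is \textit{$\kappa$-convex} if
\begin{align}\label{KAPPA}
\|z+u\|_K^2+\|z-u\|_K^2\geq2\|z\|_K^2+2\kappa\|u\|_K^2,
\qquad\forall z,u\in\R^n.
\end{align}
Up to an absolute factor in $\kappa$, this is the same as
$\delta_K(\eta)\geq\kappa\eta^2$, where
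\begin{align}
\delta_K(\eta)=\inf\bigl\{1-\|\tfrac12(x+y)\|_K\col x,y\in K,\:
\|x-y\|_K\geq\eta\bigr\}\qquad(0<\eta\leq2)
\end{align}
is the modulus of convexity; cf.\ \cite{BCL}. Our first result determines the
least covering density of such bodies up to a constant factor in the exponent.

\begin{thm}\label{CONVEXTHM}
Let $0<\kappa\leq1$. Every $\kappa$-convex body $K\subset\R^n$ satisfies
\begin{align}\label{LOWER}
\theta(K)\geq\tfrac1{10}\,n^{\kappa/1000}.
\end{align}
Conversely, if $n$ exceeds a certain absolute constant, there is a
$\kappa$-convex body $K\subset\R^n$ with
\begin{align}\label{UPPER}
\theta_L(K)\leq n^{60\kappa}.
\end{align}
\end{thm}

For $1<p\leq2$, Ball, Carlen and Lieb \cite{BCL} proved \eqref{KAPPA} with
$\kappa=p-1$ in $L_p$ and in the Schatten class $S_p$. Hence \eqref{LOWER}
applies to the unit ball of every $n$-dimensional subspace of these spaces.

One might expect that any modulus of convexity which is independent of $n$
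would force $\theta(K)\to\infty$. This is false. A logarithmic loss in the
modulus already permits bodies which almost tile:

\begin{thm}\label{TILETHM}
There exist absolute constants $c>0$ and $n_0$ such that for every $n\geq n_0$
and $0<a\leq1$ there is an origin-symmetric convex body $K\subset\R^n$ with
\begin{align}
\theta_L(K)\leq1+a\qquad\text{and}\qquad
\delta_K(\eta)\geq\frac{c\,a\,\eta^2}{\log^4(4/\eta)},\quad\forall\eta\in(0,2].
\end{align}
\end{thm}

In particular, a bound $\delta_K(\eta)\gg\eta^q$ with a constant independent
of $n$ forces unbounded covering density when $q=2$, but not for any $q>2$.
Theorem~\ref{TILETHM} and \eqref{UPPER} are proved in Section~\ref{THINSEC}.

\vspace{5pt}

The bound \eqref{LOWER} is a special case of a criterion which needs neither
symmetry nor uniform convexity. Set
\begin{align}
V(z)=V_K(z)=\tfrac12\|z\|_K^2.
\end{align}
By Alexandrov's theorem the Hessian $\nabla^2V$ exists almost everywhere. It
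is positive semidefinite and constant along rays, and it measures the
curvature of $\partial K$; cf.\ \eqref{GAUSS} below.

\begin{thm}\label{MAINTHM}
Let $K\subset\R^n$ be a convex body containing $\B$, and let
$0<\ve\leq\frac1{500}$. Assume that
\begin{align}\label{CURVED}
\det\bigl(I+\ve^{-1}\nabla^2V(z)\bigr)\geq500^n
\end{align}
for all $z\in K$ outside a set of volume at most $n^{-2/3}\vol(K)$. Then
\begin{align}
\theta(K)\geq\tfrac1{10}\,n^{\ve/2}.
\end{align}
\end{thm}

The argument of \cite{CFR} rests on the Delaunay triangulation, which has no
good counterpart for general $K$. Our proof, given in Section~\ref{MAINSEC},
runs as follows. At almost every point of a covering, the normals of the
nearby translates have a weighted average which is close to zero. If the
covering is thin then few translates carry almost all the weight. We show that
the possible weighted families are few, and that by curvature each of them is
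balanced only on a small set. Together these sets are too small to fill space.

In Section~\ref{APPLSEC} we deduce \eqref{LOWER} and the following corollary.
Its second case is a quantitative form of Schmidt's theorem for translative
coverings.

\begin{cor}\label{COR}
For every $R\geq1$ there is $c(R)>0$ such that
$\theta(K)\geq\frac1{10}n^{c(R)}$ for every $n$ and every convex body
$K\subset\R^n$ of one of the following two kinds:
\begin{enumerate}
\item[(a)] $K$ is an intersection of balls of radius $R$, and contains a ball
of radius $1$;
\item[(b)] $K=K_0+\B$ with $K_0$ compact and convex, and $K$ has diameter at
most $R$.
\end{enumerate}
In particular, $\theta(K)\geq\frac1{10}n^{1/50000}$ for every body of constant
width.
\end{cor}

\begin{remark}
We have not tried to optimize the numerical constants. It would be interesting
to know the true exponent in Theorem~\ref{CONVEXTHM}, and whether
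$\theta(K)\gg_Rn$ in case (b). Theorem~\ref{MAINTHM} says nothing about
polytopes, and for the ball it is weaker than \cite{CFR}. In particular we do
not narrow the gap between $n$ and $n\log n$ for the ball or for the simplex.
\end{remark}

\section{Coverings by curved bodies}\label{MAINSEC}

This section contains the proof of Theorem~\ref{MAINTHM}.

\subsection{Preliminaries}

We write $\omega_n=\vol(\B)$, so that $\omega_n\leq(2\pi e/n)^{n/2}$. Two
standard facts will be needed. First, if $\Phi:\R^n\to\R$ is convex and $E$ is
a Borel set on which $\Phi$ is twice differentiable in Alexandrov's sense, then
\begin{align}\label{MA}
\int_E\det\nabla^2\Phi(y)\,dy\leq\vol\bigl(\nabla\Phi(E)\bigr)
\end{align}
(cf.\ \cite[Sec.\ 4]{Mc}). Second, if $\xi$ is a centered Gaussian vector with
covariance $\sigma^2I$ and $\psi:\R^n\to\R$ is $b$-Lipschitz, then
\begin{align}\label{HERBST}
\E\,e^{\psi(\xi)}\leq\exp\bigl(\E\,\psi(\xi)+\tfrac12b^2\sigma^2\bigr)
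\end{align}
(cf.\ \cite[Ch.\ 5]{Le}).

Suppose that Theorem~\ref{MAINTHM} fails for some $K$ and $\ve$. From a
covering of nearly minimal density, keep the translates which meet a large
cube and repeat them periodically. This gives a discrete set $\X$, invariant
under some lattice $\ell\Z^n$, such that $\X+K=\R^n$ and the density $\theta$
of this covering satisfies
\begin{align}\label{THIN}
10\,\theta<n^{\ve/2}.
\end{align}
Since $\theta\geq1$, it follows that $\ve^{-1}<\log n$ and $n>e^{2000}$. We set
\begin{align}
j=\sqrt n,\qquad s=\ve\log j,\qquad m=j/\ve,\qquad t(z)=n(\|z\|_K-1),
\end{align}
and $t^+=\max(t,0)$. Thus $m\leq n$ and $\theta e^{-s}<\frac1{10}$. Because
$\B\subset K$, the gauge of $K$ is $1$-Lipschitz. Hence $t$ is $n$-Lipschitz,
and $\|\nabla V(z)\|\leq\|z\|_K$.

Let $y$ be uniformly distributed in $[0,\ell)^n$. For any measurable
$h\geq0$ and any $T\in\R$ we have
\begin{align}\label{MEAN}
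\E\sum_{x\in\X}h(y-x)=\frac{\theta}{\vol(K)}\int_{\R^n}h(z)\,dz,
\qquad\vol\{z\col t(z)\leq T\}\leq e^T\vol(K).
\end{align}
We call a point $y\in\R^n$ \textit{regular} if $V$ is twice differentiable at
$y-x$ for every $x\in\X$, and
\begin{enumerate}
\item[(R1)] $t(y-x)\geq-s$ for all $x\in\X$;
\item[(R2)] the set $A(y)=\{x\in\X\col t(y-x)\leq\log j-s\}$ has at most $j$
elements;
\item[(R3)] \eqref{CURVED} holds at $z=y-x$ for all $x\in A(y)$.
\end{enumerate}
By \eqref{MEAN}, the expected number of points violating (R1) is less than
$\frac1{10}$, and $\E\,\#A(y)<j/10$. The set where \eqref{CURVED} fails is a
cone, so the expected number of points violating (R3) is less than
$n^{-2/3}j/10$. By Markov's inequality,
\begin{align}\label{REGULAR}
\mathbb P(y\text{ is regular})\geq\tfrac7{10}.
\end{align}

\subsection{Balancing the normals}

Fix a regular point $y$, and write $A=A(y)$, $t_x=t(y-x)$ and
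$J_x=\nabla V(y-x)$. The covering property enters through the next lemma. Its
proof replaces each translate by a half-space containing it, a step which also
occurs, for the simplex, in \cite{WX}.

\begin{lem}\label{BALANCELEM}
There are weights $\lambda_x\geq0$ with sum $1$, supported on the finite set of
$x\in\X$ with $\|y-x\|_K\leq2$, such that
\begin{align}\label{BALANCE}
\Bigl\|\sum_x\lambda_xJ_x\Bigr\|\leq\frac sn,\qquad
\sum_x\lambda_xt_x^+\leq s,\qquad\sum_{x\notin A}\lambda_x\leq\ve.
\end{align}
\end{lem}

\begin{proof}
For each $u\in\B$ there is $x\in\X$ with $y+u-x\in K$. Then $\|y-x\|_K\leq2$,
and convexity gives $V(y-x)+u\cdot J_x\leq\frac12$. The function
$\sum_x\lambda_x(V(y-x)+u\cdot J_x)$ is affine in $\lambda$ and in $u$. By the
minimax theorem there is therefore one $\lambda$ for which it is at most
$\frac12$ for all $u\in\B$, viz.
\begin{align*}
\sum_x\lambda_xV(y-x)+\Bigl\|\sum_x\lambda_xJ_x\Bigr\|\leq\tfrac12.
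\end{align*}
Since $V(z)-\frac12\geq\|z\|_K-1$, this implies
\begin{align*}
\sum_x\lambda_x(t_x+s)+n\Bigl\|\sum_x\lambda_xJ_x\Bigr\|\leq s.
\end{align*}
By (R1) we have $t_x+s\geq t_x^+$ for all $x$, while $t_x+s>\log j$ for
$x\notin A$. All three claims follow.
\end{proof}

We next pass to integer weights of small support, by a variant of Maurey's
empirical method (cf.\ \cite{Pi}).

\begin{lem}\label{ROUNDLEM}
There is a function $k:\X\to\{0,1,\ldots,n\}$, with support $S$, such that
\begin{align}\label{ROUND1}
\#S\leq8j,\qquad\sum_{x\in S}t_x^+\leq4j\log j,
\end{align}
and
\begin{align}\label{ROUND2}
\Bigl\|\sum_xk_xJ_x\Bigr\|\leq\sqrt{32j}+1,\qquad\sum_{x\in A}k_x\geq\frac m2.
\end{align}
\end{lem}

\begin{proof}
Choose $k_x\in\{\lfloor m\lambda_x\rfloor,\lceil m\lambda_x\rceil\}$
independently at random, with mean $m\lambda_x$. The probability that
$k_x\neq0$ is $\pi_x=\min(1,m\lambda_x)$, and the variance of $k_x$ is at most
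$\pi_x$. By (R2) and \eqref{BALANCE} we have $\sum_x\pi_x\leq j+m\ve=2j$. Also
$\|J_x\|\leq2$ whenever $\lambda_x>0$. Hence
\begin{align*}
\E\,\#S\leq2j,\qquad\E\sum_{x\in S}t_x^+\leq ms=j\log j,\qquad
\E\Bigl\|\sum_x(k_x-m\lambda_x)J_x\Bigr\|^2\leq8j.
\end{align*}
With positive probability, none of these three variables exceeds four times
the stated bound. Since $\|\sum_xm\lambda_xJ_x\|\leq ms/n\leq1$, such an
outcome satisfies \eqref{ROUND1} and the first part of \eqref{ROUND2}.
Finally, $\sum_{x\in A}k_x\geq m(1-\ve)-j=m(1-2\ve)$ always holds.
\end{proof}

For a finitely supported $k:\X\to\Z_{\geq0}$ and a point $w\in\R^n$, consider
the convex function
\begin{align}
\Phi_{k,w}(y')=\sum_xk_xV(y'-x)+\tfrac12j\,\|y'-w\|^2.
\end{align}
Let $E(k,w)$ be the set of points at which $\Phi_{k,w}$ is twice
differentiable with $\|\nabla\Phi_{k,w}\|\leq6\sqrt j$ and
$\det\nabla^2\Phi_{k,w}\geq(250j)^n$. It follows from \eqref{MA} that
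\begin{align}\label{SMALL}
\vol\bigl(E(k,w)\bigr)\leq\omega_n\Bigl(\frac3{125\sqrt j}\Bigr)^n.
\end{align}

\begin{lem}\label{INLEM}
If $k$ is as in Lemma~\ref{ROUNDLEM} and $\|y-w\|\leq0.28/\sqrt j$, then
$y\in E(k,w)$.
\end{lem}

\begin{proof}
The gradient at $y$ has length at most $\sqrt{32j}+1+0.28\sqrt j\leq6\sqrt j$.
Let $H$ be the average of the matrices $\nabla^2V(y-x)$, $x\in A$, with
weights proportional to $k_x$. By \eqref{ROUND2},
\begin{align*}
\nabla^2\Phi_{k,w}(y)\geq jI+\tfrac12mH\geq\tfrac12j\,(I+\ve^{-1}H)
\end{align*}
as quadratic forms. The function $\det^{1/n}$ is concave on positive definite
matrices, so (R3) gives $\det(I+\ve^{-1}H)\geq500^n$.
\end{proof}

\subsection{Counting the weight functions}

We will show that a noisy copy of $y$ leaves few possibilities for $k$. Let
$y$ again be uniform in $[0,\ell)^n$, and let $\xi$ be an independent centered
Gaussian vector with covariance $\sigma^2I$, where
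\begin{align}
\sigma^2=\frac1{128\,nj}.
\end{align}
Set
\begin{align}
g(w)=\E\,e^{-4t^+(w-\xi)}>0.
\end{align}
By \eqref{HERBST} with $b=4n$, followed by Jensen's inequality,
\begin{align*}
\sqrt{g(w)}\leq\exp\bigl(-2\,\E\,t^+(w-\xi)+4n^2\sigma^2\bigr)
\leq e^{n/(32j)}\,\E\,e^{-2t^+(w-\xi)}.
\end{align*}
Moreover $\int e^{-2t^+}=\int_0^\infty2e^{-2T}\vol\{t\leq T\}\,dT\leq2\vol(K)$.
Therefore
\begin{align}\label{SQRTG}
\int_{\R^n}\sqrt{g(w)}\,dw\leq2e^{n/(32j)}\vol(K).
\end{align}
Now define
\begin{align}
F(w)=\sum_{x\in\X}\sqrt{g(w-x)},\qquad
G(y,w)=\sum_{x\in\X}\frac{e^{-4t^+(y-x)}}{\sqrt{g(w-x)}},\qquad
Q=n\,e^{n/(32j)}.
\end{align}
We call a pair $(y,w)\in\R^n\times\R^n$ \textit{good} if $y$ is regular,
$\|y-w\|\leq0.28/\sqrt j$, $F(w)\leq Q$ and $G(y,w)\leq Q$.

\begin{lem}\label{GOODLEM}
The pair $(y,y+\xi)$ is good with probability at least $\frac25$.
\end{lem}

\begin{proof}
By the definition of $g$,
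\begin{align*}
\E\int_{\R^n}\frac{e^{-4t^+(z)}}{\sqrt{g(z+\xi)}}\,dz
=\int_{\R^n}\frac{\E\,e^{-4t^+(w-\xi)}}{\sqrt{g(w)}}\,dw
=\int_{\R^n}\sqrt{g(w)}\,dw.
\end{align*}
Thus \eqref{MEAN}, \eqref{SQRTG} and \eqref{THIN} show that $F(y+\xi)$ and
$G(y,y+\xi)$ both have expectation at most $2\theta e^{n/(32j)}\leq Q/10$.
Also $\E\|\xi\|^2=(128j)^{-1}\leq0.28^2/(10j)$. The lemma follows from
\eqref{REGULAR} and three applications of Markov's inequality.
\end{proof}

\begin{lem}\label{COUNTLEM}
For each $w\in\R^n$, the set $\{y\in\R^n\col(y,w)\text{ is good}\}$ is
contained in a union of at most $e^{1+n/2}n^{32j}$ sets of the form $E(k,w)$.
\end{lem}

\begin{proof}
We may assume that $F(w)\leq Q$. The numbers $q_x=\sqrt{g(w-x)}/F(w)$ depend
only on $w$, and their sum is $1$. Let $(y,w)$ be good, and take $k$ and $S$
from Lemma~\ref{ROUNDLEM}. Then $y\in E(k,w)$ by Lemma~\ref{INLEM}. Each term
of $G(y,w)$ is at most $Q$, so $q_x\geq Q^{-2}e^{-4t^+(y-x)}$ for all $x$.
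By \eqref{ROUND1},
\begin{align}\label{PRODUCT}
\prod_{x\in S}q_x\geq Q^{-16j}j^{-16j}=e^{-n/2}n^{-24j}.
\end{align}
The sum of the left hand side over all finite sets $S\subset\X$ equals
$\prod_x(1+q_x)\leq e$. Hence at most $e^{1+n/2}n^{24j}$ sets $S$ satisfy
\eqref{PRODUCT}. Each $S$ with $\#S\leq8j$ is the support of at most $n^{8j}$
functions $k:\X\to\{0,\ldots,n\}$.
\end{proof}

\subsection{Conclusion of the proof}

The set of good pairs is invariant under simultaneous translation of $y$ and
$w$ by $\ell\Z^n$. The probability in Lemma~\ref{GOODLEM} may therefore be
computed by taking $w$ uniform in $[0,\ell)^n$ and $y=w-\xi$. The density of
$\xi$ is at most $(2\pi\sigma^2)^{-n/2}$. Using Lemma~\ref{COUNTLEM} and
\eqref{SMALL}, we obtain
\begin{align*}
\frac25&\leq e^{1+n/2}n^{32j}\cdot\omega_n\Bigl(\frac3{125\sqrt j}\Bigr)^n
\cdot\Bigl(\frac{128\,nj}{2\pi}\Bigr)^{n/2}\\
&\leq e\,n^{32\sqrt n}\Bigl(\frac{3e\sqrt{128}}{125}\Bigr)^n
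\leq e\,n^{32\sqrt n}\Bigl(\frac34\Bigr)^n.
\end{align*}
This is impossible for $n>e^{2000}$, and Theorem~\ref{MAINTHM} is proved.
\hfill$\square$

\section{Verifying the curvature condition}\label{APPLSEC}

We begin with \eqref{LOWER}. Let $K$ be $\kappa$-convex. After a linear
transformation we may assume that $\B$ has maximal volume among the centered
ellipsoids contained in $K$. If $H=\nabla^2V(z)$ exists, then applying
\eqref{KAPPA} to small multiples of $u$ gives $u\cdot Hu\geq\kappa\|u\|_K^2$
for all $u$. The ellipsoid $\{u\col u\cdot Hu\leq\kappa\}$ thus lies in $K$,
and its volume is $\omega_n(\kappa^n/\det H)^{1/2}$. By maximality,
$\det H\geq\kappa^n$. Hence \eqref{CURVED} holds almost everywhere with
$\ve=\kappa/500$, and \eqref{LOWER} follows.
\hfill$\square$

\subsection{Proof of Corollary \ref{COR}}

In case (a), translate so that $\B\subset K$. Let $z\in\partial K$ be a point
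where $\nabla^2V_K$ exists. By compactness there is a ball $D\supset K$ of
radius $R$ with $z\in\partial D$. Then $V_K\geq V_D$ with equality at $z$, so
$\nabla^2V_K(z)\geq\nabla^2V_D(z)$.

For any smooth body $D$ of positive curvature, let $\nu$ be the outer unit
normal at $z\in\partial D$, let $h=z\cdot\nu$, and let $\Gamma$ be the Gauss
curvature. The map $\nabla V_D$ is homogeneous of degree one and sends $z$ to
$\nu/h$. Comparing volumes of small cones gives the familiar formula
\begin{align}\label{GAUSS}
\det\nabla^2V_D(z)=\Gamma\,h^{-(n+1)}.
\end{align}
For our ball, $\Gamma=R^{1-n}$ and $h\leq2R$. Hence
$\det\nabla^2V_K(z)\geq(2R)^{-2n}$, and Theorem~\ref{MAINTHM} gives the
exponent $1/(4000R^2)$.

A body of constant width $R$ is the intersection of the balls of radius $R$
centered at its points. Its inradius and circumradius add up to $R$, so by
Jung's theorem its inradius is at least $(1-1/\sqrt2)R$. Scaling to
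$R=2+\sqrt2$, we obtain the last statement of the corollary.

In case (b), translate so that $0\in K_0$; then $\B\subset K\subset R\B$. For
$z\in\partial K$, the unit normal $\nu(z)$ is the difference between $z$ and
its nearest point in $K_0$. It is therefore $1$-Lipschitz, and
$z\cdot\nu(z)\geq1$. Since $\nabla V$ is the homogeneous extension of
$\nu(z)/(z\cdot\nu(z))$, it is $b$-Lipschitz on $\R^n$ for some $b=b(R)\geq1$.
Also $z\cdot\nabla V(z)=\|z\|_K^2$, whence
\begin{align}\label{GRAD}
R^{-1}\|z\|_K\leq\|\nabla V(z)\|\leq\|z\|_K.
\end{align}
Let $z$ be random with density proportional to $e^{-nV(z)}$. Then $nV(z)$ has
the Gamma distribution with parameter $n/2$, so $\|z\|_K^2$ has mean $1$ and
variance $2/n$. Writing $H=\nabla^2V$, two integrations by parts give
Bochner's identity
\begin{align}\label{BOCHNER}
\E\bigl(\tr H-n\|\nabla V\|^2\bigr)^2
=\E\bigl(\tr(H^2)+n\,\nabla V\cdot H\nabla V\bigr).
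\end{align}
(One first mollifies $V$; the passage to the limit is allowed since $H$ is
bounded.) The right hand side is at most $2b^2n$. By \eqref{GRAD} and
Chebyshev's inequality, $\tr H\geq n/(4R^2)$ with probability $1-O_R(n^{-1})$.
The set where this inequality fails is a cone, and so it occupies a proportion
$O_R(n^{-1})$ of $K$. The eigenvalues of $H$ lie in $[0,b]$. Outside the
exceptional cone, concavity of the logarithm therefore gives
\begin{align*}
\log\det(I+\ve^{-1}H)\geq\frac{\tr H}b\log\Bigl(1+\frac b\ve\Bigr)
\geq\frac n{4R^2b}\log\frac1\ve.
\end{align*}
Thus Theorem~\ref{MAINTHM} applies with $\ve=500^{-4R^2b}$, once $n$ is large
in terms of $R$. The remaining dimensions are handled by decreasing $c(R)$,
since $\theta(K)\geq1$.
\hfill$\square$

\section{Thin lattice coverings with uniformly convex bodies}\label{THINSEC}

It remains to prove \eqref{UPPER} and Theorem~\ref{TILETHM}. The bodies will
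be small enlargements of the Voronoi cell of a random lattice.

\subsection{The choice of lattice}

Let $L\subset\R^n$ be a random lattice of covolume $\omega_n$, distributed
according to Siegel's probability measure, and set $\rho=n^{3/n}$. We use three
known results.
\begin{enumerate}
\item[(A)] (Ordentlich, Regev and Weiss \cite[Thm.\ 1.2]{ORW}.) The probability
that $L+\rho\B=\R^n$ tends to $1$ as $n\to\infty$.
\item[(B)] (Siegel \cite{Si}, Rogers \cite{R55}.) For $1\leq k<n$ and
measurable $U\subset(\R^n)^k$, the expected number of linearly independent
$k$-tuples in $L^k\cap U$ is $\omega_n^{-k}\vol(U)$.
\item[(C)] (Regev and Stephens-Davidowitz \cite[Thm.\ 1.2]{RS}.) If $\Lambda$
is a lattice of rank at most $k$, all of whose sublattices have determinant at
least $1$, then $\sum_{v\in\Lambda}e^{-\pi\tau^2\|v\|^2}\leq\frac32$ for
$\tau=10(\log k+2)$.
\end{enumerate}

\begin{lem}\label{LATTICELEM}
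For every sufficiently large $n$ there is a lattice $L$ of covolume $\omega_n$
with $L+\rho\B=\R^n$, such that for all $1\leq k\leq n^{1/4}$:
\begin{enumerate}
\item[(i)] every sublattice of rank $k$ has determinant at least $2^{-k}$;
\item[(ii)] no closed ball of radius $r_k=(8k)^{-1/k}$ contains $k+1$ affinely
independent points of $L$.
\end{enumerate}
\end{lem}

\begin{proof}
By (B), with probability at least $1-2^{-n}$ all nonzero vectors of $L$ have
length at least $\frac12$. Suppose that this holds but (i) fails for some $k$.
By Hermite's reduction theory, the offending sublattice has a basis with
$\prod\|v_i\|\leq(4/3)^{k(k-1)/4}2^{-k}$, and hence $\|v_i\|\leq R:=2^{k^2}$.
Let $h_i$ be the distance from $v_i$ to the span of $v_1,\ldots,v_{i-1}$, so
that $\prod(2h_i)<1$. By (B), the expected number of such tuples is at most
\begin{align}\label{TUPLES}
\omega_n^{-k}\int_{(R\B)^k}\prod_{i=1}^k(2h_i)^{k-n}\,dv_k\cdots dv_1.
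\end{align}
For fixed independent $v_1,\ldots,v_{i-1}$, polar coordinates in the
orthogonal complement of their span give
\begin{align*}
\int_{R\B}h_i^{k-n}\,dv_i\leq(2R)^{i-1}n\,\omega_{n-i+1}\int_0^Rh^{k-i}\,dh
\leq(2Rn)^k\omega_n,
\end{align*}
where we used $\omega_{l-1}\leq l\omega_l$. Thus \eqref{TUPLES} is at most
$(2^{k-n}(2Rn)^k)^k$, which is less than $2^{-n/2}$ for large $n$.

If (ii) fails, then $L$ has an independent $k$-tuple in the set $U$ of those
$(v_1,\ldots,v_k)$ for which $0,v_1,\ldots,v_k$ lie in a ball of radius $r_k$.
Every point within distance $r_k/k$ of the center of this ball is within
distance $(1+1/k)r_k$ of all $k+1$ points. By Fubini's theorem,
\begin{align*}
\vol(U)\,\omega_n(r_k/k)^n\leq\bigl(\omega_n(1+1/k)^nr_k^n\bigr)^{k+1}.
\end{align*}
Hence $\omega_n^{-k}\vol(U)\leq(4kr_k^k)^n=2^{-n}$. We conclude by (B), a
summation over $k$, and (A).
\end{proof}

From now on we fix such a lattice, with $n$ so large that $\rho^2\leq\frac54$
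and $\rho\leq1+n^{-1/8}$. Let $P$ be its Voronoi cell. Then
\begin{align}\label{CELL}
\tfrac14\B\subset P\subset\rho\B,\qquad\vol(\rho\B)=n^3\vol(P).
\end{align}

\subsection{Averaging gauges}

Let $K_0,K_1,\ldots$ be origin-symmetric convex bodies between $P$ and
$\rho\B$, and let $w_i\geq0$ have sum $1$. The formula
\begin{align}\label{AVERAGE}
\|z\|_K^2=\sum_iw_i\|z\|_{K_i}^2
\end{align}
defines another such body $K$. In particular $L+K=\R^n$, and
$\|z\|_K\leq4\|z\|$. Since $\int e^{-\|z\|_K^2}\,dz=\Gamma(1+\frac n2)\vol(K)$,
H\"older's inequality yields
\begin{align}\label{HOLDER}
\theta_L(K)\leq\frac{\vol(K)}{\vol(P)}
\leq\prod_i\Bigl(\frac{\vol(K_i)}{\vol(P)}\Bigr)^{w_i}.
\end{align}

This already gives \eqref{UPPER}. If $\kappa\leq\frac1{20}$, take $K_0=P$ and
$K_1=\rho\B$ with weights $1-20\kappa$ and $20\kappa$. Then
\begin{align*}
\|z+u\|_K^2+\|z-u\|_K^2-2\|z\|_K^2\geq40\kappa\rho^{-2}\|u\|^2
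\geq2\kappa\|u\|_K^2,
\end{align*}
and $\theta_L(K)\leq n^{60\kappa}$ by \eqref{CELL} and \eqref{HOLDER}. If
$\kappa>\frac1{20}$, take $K=\rho\B$. The proof of Theorem~\ref{CONVEXTHM} is
now complete.
\hfill$\square$

\subsection{Proof of Theorem \ref{TILETHM}}

The main point is that $P$ can be made nearly round at a cost in volume which
does not depend on $n$. This rests on a list decoding property of $L$; for the
study of this property in random lattices, cf.\ Zhang and Vatedka \cite{ZV}.

\begin{lem}\label{HULLLEM}
There is an absolute constant $C\geq1$ such that for every integer $i\geq1$,
the body $K_i=\conv\bigl(P\cup(1-2^{-i})\rho\B\bigr)$ satisfies
$\vol(K_i)\leq e^{Ci^2}\vol(P)$.
\end{lem}

\begin{proof}
Set $k=4^{i+3}$. If $k>n^{1/4}$, then $\vol(K_i)\leq k^{12}\vol(P)$ by
\eqref{CELL}, which suffices. Assume therefore that $k\leq n^{1/4}$.

Consider the points of $L$ in a ball of radius $r_k$. Their differences from
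one of them have length at most $2$, and by Lemma~\ref{LATTICELEM}(ii) they
generate a lattice $\Lambda$ of rank less than $k$. By
Lemma~\ref{LATTICELEM}(i) we may apply (C) to $2\Lambda$. It follows that the
ball contains at most $N=\lfloor\frac32e^{16\pi\tau^2}\rfloor$ points of $L$.
Put $M=kN$, and note that $\log M\ll i^2$.

Let $d_1(z)\leq d_2(z)\leq\ldots$ be the distances from $z$ to the points of
$L$, and set
\begin{align}
W(z)=\|z\|^2-\frac1M\sum_{l=1}^Md_l(z)^2
=\max_{\substack{T\subset L\\ \#T=M}}\:\frac1M\sum_{v\in T}
\bigl(2z\cdot v-\|v\|^2\bigr).
\end{align}
The second expression shows that $W$ is convex. We have $W\leq0$ on $P$, where
$d_1(z)=\|z\|$. Since $d_l(z)>r_k$ for all $l>N$, we also have $W\leq0$ on the
centered ball of radius
\begin{align*}
\Bigl(1-\frac1k\Bigr)r_k\geq1-\frac{1+\log(8k)}k\geq1-\frac4{\sqrt k}
=1-2^{-i-1}\geq(1-2^{-i})\rho.
\end{align*}
The last inequality holds because $\rho\leq1+n^{-1/8}\leq1+2^{-i-1}$. Hence
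$K_i\subset\{W\leq0\}$.

If $W(z)\leq0$ then $\|z\|\leq d_M(z)$. In almost every coset $z+L$ the
elements have distinct lengths, namely $d_1(z)<d_2(z)<\ldots$. Such a coset
meets $\{W\leq0\}$ in at most $M$ points. Therefore $\vol(K_i)\leq M\vol(P)$.
(This is Bieberbach's argument for the volume of Brillouin zones.)
\end{proof}

Now let $K_0=P$, let $K_i$ be as in Lemma~\ref{HULLLEM} for $i\geq1$, and
define $K$ by \eqref{AVERAGE} with
\begin{align}
w_i=\frac a{4Ci^4}\quad(i\geq1),\qquad w_0=1-\sum_{i\geq1}w_i.
\end{align}
By \eqref{HOLDER}, $\theta_L(K)\leq\exp(a\pi^2/24)\leq1+a$.

To estimate the modulus of convexity, let $x,y\in K$ satisfy
$\|x-y\|_K\geq\eta$, and write $z=\frac12(x+y)$. Then $\|x-y\|\geq\eta/4$ and
$\|z\|\leq\rho$. Let $i$ be the least positive integer with
$2^{-i}\leq\eta^2/960$; thus $i\ll\log(4/\eta)$. For every $u\in\R^n$ we have
\begin{align*}
\rho^{-2}\|u\|^2\leq\|u\|_{K_i}^2\leq(1+6\cdot2^{-i})\rho^{-2}\|u\|^2,
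\end{align*}
and so the parallelogram law gives
\begin{align*}
\tfrac12\bigl(\|x\|_{K_i}^2+\|y\|_{K_i}^2\bigr)-\|z\|_{K_i}^2
\geq\frac{\|x-y\|^2}{4\rho^2}-6\cdot2^{-i}
\geq\frac{\eta^2}{80}-\frac{\eta^2}{160}=\frac{\eta^2}{160}.
\end{align*}
For every other index the corresponding difference is non-negative, by
convexity. Summing with the weights, we conclude that
\begin{align*}
1-\|z\|_K\geq\tfrac12\bigl(1-\|z\|_K^2\bigr)\geq\frac{w_i\eta^2}{320}
\gg\frac{a\,\eta^2}{\log^4(4/\eta)}.
\end{align*}
This proves Theorem~\ref{TILETHM}.
\hfill$\square$

\end{document}
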